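\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title[A Short Proof of Boundary Amenability]{A Short Proof of Boundary
Amenability for Relatively Hyperbolic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\G}{\Gamma}
\newcommand{\dk}{\Delta K}
\newcommand{\bk}{\partial K}
\newcommand{\e}{\varepsilon}
\newcommand{\prob}{\mathop{\mathrm{Prob}}\nolimits}
\begin{document}
\begin{abstract}
We give a short proof of Ozawa's theorem on the amenability of the
boundary action of a group acting on a fine hyperbolic graph.
The approximately equivariant maps are defined by one formula from a
partition of unity, and so they are continuous from the start.
The proof uses neither measure theory nor the Hahn-Banach theorem.
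\end{abstract}
\maketitle

\section{Introduction}
Exactness of a discrete group amounts to the existence of a compact
space on which the group acts amenably. For a hyperbolic group, Adams
\cite{adams} showed that the Gromov boundary is such a space, and
shorter arguments were found by Germain (see the appendix to \cite{ar})
and Kaimanovich \cite{kaimanovich}. Bowditch \cite{bowditch} described
relatively hyperbolic groups through their actions on fine hyperbolic
graphs, and attached to each such graph $K$ a compact space $\dk$.
In this setting Ozawa \cite{ozawa} obtained the following theorem,
which we reprove here.

\begin{thm}\label{thm}
Suppose that a group $\G$ acts on a compact space $Y$, and with finite
quotient on a countable fine hyperbolic graph $K$. If the stabilizer
$\G^v$ of each vertex $v$ acts amenably on $Y$, then $\G$ acts amenably
on $\dk\times Y$.
\end{thm}

Throughout, compact spaces are Hausdorff, groups act on them by
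homeomorphisms, and the action on a product is the diagonal one.
Finite quotient means finitely many orbits of vertices and of edges.
As observed in \cite{ozawa}, taking for $Y$ the Stone-\v Cech
compactification of $\G$ gives the next corollary (see also \cite{dg}).

\begin{cor}
A finitely generated relatively hyperbolic group with exact peripheral
subgroups is exact.
\end{cor}

The proof in \cite{ozawa} counts the vertices on bundles of geodesic
rays and applies Kaimanovich's averaging to them. This yields
approximately equivariant maps from $\dk$ to the probability measures
on the vertex set, but these maps are not continuous. One then has to
show that they are Borel, to approximate them with respect to each
measure on $\dk$, and to recover uniform estimates from the Riesz and
Hahn-Banach theorems.

We replace all of these steps with a covering argument. Given a finite
set $F$ of base points, we cover $\dk$ by open sets $U$, each labelled
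by one vertex which is close to \emph{every} geodesic from $F$ to $U$.
The labels seen from a given point can then be counted along a single
geodesic, and their number is linear in the radius of $F$. We translate
a partition of unity by group elements, damp the translates
exponentially in the word length, and take their maximum. Exponential
decay beats the linear count, so the result is approximately
equivariant. The only result we quote is Bowditch's description of
$\dk$, which is needed to state the theorem.

Several ingredients come from earlier work. Lemma~\ref{lem:thin} on
triangles is due to Gerasimov \cite{gerasimov}; see also
\cite[Proposition~1.10]{cd}. The passage from measures on vertices to
measures on $\G$, which ends the proof of Proposition~\ref{prop}, is
Ozawa's. Both are proved below. The use of open covers that work for
many base points at once goes back to Bartels, L\"uck and Reich
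\cite{blr}, and to Bartels \cite{bartels} in the relative case. They
need covers of bounded multiplicity, which are much harder to build.
That slowly growing multiplicity suffices for property~A was shown by
Dranishnikov \cite{dranishnikov} and Ozawa \cite{subexp}, and
Proposition~\ref{prop} is a dynamical form of this principle. A version
for groupoids, with growth at most $n^a$ for some $a<1$, is in
\cite{wwzz}.

\section{Fine Hyperbolic Graphs}
Let $K$ be a countable connected graph without loops or multiple edges.
We write $V$ for its vertex set, $d$ for the path metric, and $B(x,r)$
for the closed ball in $V$. The $k$-th vertex of a path $\alpha$ is
$\alpha(k)$, starting from $\alpha(0)$. An \emph{arc} is a path with no
repeated vertex, and a \emph{circuit} is a closed path with no
repetition other than its base point. Erasing loops turns any finite
path into an arc with the same ends, made of edges of that path.

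\begin{defn}
The graph $K$ is \emph{hyperbolic} if, for some integer $\delta\geq1$,
every vertex on a side of a geodesic triangle is within distance
$\delta$ of a vertex on one of the other two sides. It is \emph{fine}
if, for each $n$, every edge lies on only finitely many circuits of
length at most $n$. It is \emph{uniformly fine} if this number has a
bound depending only on $n$.
\end{defn}

A fine graph with finitely many orbits of edges is uniformly fine, and
this is our only use of the finite quotient hypothesis. For the rest of
the section, $K$ is hyperbolic and uniformly fine.

The boundary $\bk$ consists of the geodesic rays modulo finite Hausdorff
distance, and $\dk=V\cup\bk$. If $\beta$ is a geodesic ray and $w\in V$,
the integers $d(w,\beta(k))-k$ are non-increasing and bounded below,
hence eventually constant. So for all large $k$, a geodesic from $w$ to
$\beta(k)$ followed by the rest of $\beta$ is again a geodesic ray.
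In particular, each vertex is joined to each point of $\dk$ by a
geodesic. The topology of $\dk$ is given by the following result
\cite[Section~8]{bowditch}.

\begin{thm}[Bowditch]
For $z\in\dk$ and a finite set $A\subset V$, let $M(z,A)$ be the set of
$w\in\dk$ such that no geodesic between $w$ and $z$ meets
$A\setminus\{z\}$. These sets form a base of neighborhoods of $z$ for a
compact topology on $\dk$. The subset $V$ is dense, and the
automorphisms of $K$ act on $\dk$ by homeomorphisms.
\end{thm}

Put $D=26\delta$. For edges $e$ and $f$, we write $e\sim f$ if $e=f$ or
if some circuit of length at most $D$ contains both. By uniform
fineness, there is a constant $C$ such that each edge is related to at
most $C$ edges. If $e\sim f$, then each end of $e$ is within $D/2$ of
each end of $f$.

The next lemma is contained in the proof of Proposition~5.3.1 in the
arXiv version of \cite{gerasimov}. It is the only place where we use
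the inequality that defines hyperbolicity.

\begin{lem}\label{lem:thin}
For every edge $e$ on a side of a finite geodesic triangle, one of the
other two sides contains an edge $f\sim e$.
\end{lem}
\begin{proof}
Let $e$ join $\beta(k)$ to $\beta(k+1)$ on the side $\beta$. Let $w$ be
the opposite corner and $P$ the union of the other two sides. From
$\beta(k)$, walk $\delta$ steps backward along $\beta$ (fewer if $\beta$
ends first), and then take a shortest path to $P$. From $\beta(k+1)$, do
the same in the forward direction. Both walks have length at most
$2\delta$. They are disjoint, since the distance from $\beta(0)$ is at
most $k$ on the first and at least $k+1$ on the second. Stop each walk
at its first vertex in $P$, erase loops, and insert $e$. This gives an
arc $p$ through $e$, of length at most $5\delta$, whose ends $a$ and $b$
are its only vertices in $P$.

Let $[a,w]$ and $[b,w]$ be segments of the sides that make up $P$. From
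$a$, walk $7\delta$ steps along $[a,w]$ (fewer if $w$ comes first) to a
vertex $u$. Let $q$ be a shortest path from $u$ to $[b,w]$. If $u=w$,
then $q$ is trivial. Otherwise $d(a,u)=7\delta$, while $p$ and all
geodesics from $a$ to $b$ lie in $B(a,5\delta)$. Hyperbolicity for the
triangle $a,b,w$ then shows that $q$ has length at most $\delta$, and so
$q$ misses $p$. Now go from $a$ to $u$, cross along $q$, and follow
$[b,w]$ back to $b$. This path has length at most
$7\delta+\delta+13\delta$, it meets $p$ only in $a$ and $b$, and its
edges at $a$ belong to $P$. Erasing loops gives an arc from $a$ to $b$
whose first edge $f$ lies in $P$. Either $f=e$, or this arc and $p$ form
a circuit of length at most $26\delta$.
\end{proof}

For a finite geodesic $\alpha$, let $N(\alpha)$ consist of $\alpha(0)$
and the ends of all edges $e$ such that $e\sim f\sim g$ for some edge
$f$ and some edge $g$ of $\alpha$. Clearly $N(s\alpha)=sN(\alpha)$ for
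every automorphism $s$. If such an $e$ has an end in $B(\alpha(0),r)$,
then $g$ is among the first $r+D$ edges of $\alpha$. Therefore
\begin{equation}\label{eq:count}
|N(\alpha)\cap B(\alpha(0),r)|\le 1+2C^2(r+D).
\end{equation}

\begin{lem}\label{lem:cover}
Let $o\in V$, let $m\geq0$ be an integer, and let $F\subset B(o,m)$ be
finite. For every $z\in\dk$, there are an open neighborhood $U$ of $z$
and a vertex $v\in B(o,m+D+1)$ such that $v\in N(\alpha)$ for every
geodesic $\alpha$ from $F$ to $U\cap V$.
\end{lem}
\begin{proof}
For an edge $e$, let $A$ be the finite set of ends of the edges related
to $e$, and let $U(e)$ be the interior of $M(z,A)$. We claim:
\begin{quote}
$(*)$ If $e$ lies on a geodesic $\beta$ from a vertex $x$ to $z$, then
every geodesic $\alpha$ from $x$ to a vertex $w\in U(e)$ contains an
edge related to $e$.
\end{quote}
Indeed, let $\gamma$ be a geodesic from $w$ to $z$. It contains no edge
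related to $e$, because such an edge has an end in $A\setminus\{z\}$.
So $(*)$ follows from Lemma~\ref{lem:thin} for the triangle
$\alpha,\beta,\gamma$. (If $z\in\bk$, choose $\gamma$ to merge with
$\beta$, and cut both rays at a common vertex beyond $e$.)

Put $l=m+D+1$. If $z\in B(o,l)$, we take $v=z$. For each
$x\in F\setminus\{z\}$, let $e_x$ be the last edge of a geodesic from
$x$ to $z$, and let $U=\bigcap_xU(e_x)$. By $(*)$, a geodesic $\alpha$
from $F$ to $U\cap V$ either starts at $z$ or contains an edge related
to some $e_x$. In both cases $z\in N(\alpha)$.

If $z\notin B(o,l)$, let $\beta$ be a geodesic from $o$ to $z$, and let
$e$ be the edge from $\beta(l)$ to $\beta(l+1)$. We take $v=\beta(l)$
and $U=U(e)$. Let $\alpha$ be a geodesic from $x\in F$ to
$w\in U\cap V$, and choose geodesics $[o,x]$ and $[o,w]$. By $(*)$,
there is an edge $f\sim e$ on $[o,w]$. By Lemma~\ref{lem:thin}, there is
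an edge $g\sim f$ on $[o,x]$ or on $\alpha$. The ends of $g$ are within
$D$ of $v$, so they lie outside the ball $B(o,m)$, which contains
$[o,x]$. Thus $g$ is on $\alpha$, and $v\in N(\alpha)$.
\end{proof}

\section{Amenable Actions}
For a set $V$, let $\prob(V)$ be the set of non-negative functions of
norm one in $\ell_1(V)$, with the norm topology. If $\G$ acts on $V$,
it acts on functions by $(s\xi)(v)=\xi(s^{-1}v)$, and $\G^v$ denotes
the stabilizer of $v$.

\begin{defn}
An action of $\G$ on a compact space $X$ is \emph{amenable} if, given a
finite set $E\subset\G$ and $\e>0$, one can find a continuous map
$\mu\colon X\to\prob(\G)$ with $\|t\mu_z-\mu_{tz}\|\le\e$ for all
$t\in E$ and $z\in X$.
\end{defn}

It is enough to consider sets $E$ with $1\in E=E^{-1}$. For such $E$,
we write $E^n$ for the set of products of $n$ elements of $E$, with
$E^0=\{1\}$, and $|s|$ for the least $k$ such that $s\in E^k$.

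\begin{prop}\label{prop}
Let $\G$ act on compact spaces $X$ and $Y$ and on a set $V$, with every
$\G^v$ acting amenably on $Y$. Suppose that for each finite set
$E\subset\G$ with $1\in E=E^{-1}$, there is a constant $c$ with the
following property. For every $n\geq1$, there are a finite open cover
$(U_i)_i$ of $X$ and points $v_i\in V$ such that, for all $z\in X$, the
set
\[
S(z)=\{sv_i : s\in E^n,\ s^{-1}z\in U_i\}
\]
has at most $cn$ elements. Then $\G$ acts amenably on $X\times Y$.
\end{prop}
\begin{proof}
Fix $E$ and $0<\e<1$. Put $\lambda=1-\e$, and choose $n$ with
$cn\lambda^n\le\e$. Let $(h_i)_i$ be a partition of unity subordinate to
the corresponding cover, and put $\varphi_z(v)=\sum_{i:\,v_i=v}h_i(z)$.
We define
\[
\xi_z(v)=\max_{s\in E^n}\lambda^{|s|}\varphi_{s^{-1}z}(s^{-1}v),
\qquad \zeta_z=\xi_z/\|\xi_z\|.
\]
Here $\|\xi_z\|\geq\|\varphi_z\|=1$, and $\xi_z$ is supported in $S(z)$,
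which lies in the fixed finite set $Q=\bigcup_iE^nv_i$. Hence
$\zeta\colon X\to\prob(V)$ is continuous.

Let $t\in E$ and $z\in X$. We have the pointwise inequality
\[
\xi_{tz}(tv)\geq\lambda\xi_z(v)-\lambda^n.
\]
To see this, let $s$ attain the maximum in $\xi_z(v)$. If $|s|=n$, the
right side is not positive. If $|s|<n$, then $ts\in E^n$, and the term
of $\xi_{tz}(tv)$ indexed by $ts$ is at least $\lambda\xi_z(v)$.

To estimate $\|t\zeta_z-\zeta_{tz}\|$, we may assume that
$\|\xi_{tz}\|\le\|\xi_z\|$, since otherwise we can replace $(t,z)$ with
$(t^{-1},tz)$. Dividing the inequality above by $\|\xi_z\|\geq1$, we get
$\zeta_z(v)-\zeta_{tz}(tv)\le\e\zeta_z(v)+\lambda^n$. The left side can
be positive only for $v\in S(z)$. The distance between two probability
measures is twice the mass of the positive part of their difference, so
\begin{equation}\label{eq:zeta}
\|t\zeta_z-\zeta_{tz}\|\le2(\e+cn\lambda^n)\le4\e.
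\end{equation}

We finish as in \cite[Proposition~11]{ozawa}. Choose one representative
in each orbit of $V$. For $v\in V$, let $\bar v$ be the representative
of its orbit, and pick $\sigma_v\in\G$ with $\sigma_v\bar v=v$. Then
$\kappa(t,v)=\sigma_{tv}^{-1}t\sigma_v$ belongs to $\G^{\bar v}$. For
each representative $u$, the hypothesis gives a continuous map
$\nu^u\colon Y\to\prob(\G^u)\subset\prob(\G)$ which is equivariant up to
$\e$ for the finitely many $\kappa(t,v)$ with $t\in E$, $v\in Q$ and
$\bar v=u$. Put $\eta^v_y=\sigma_v\nu^{\bar v}_{\sigma_v^{-1}y}$. For
$t\in E$ and $v\in Q$, with $y'=\sigma_v^{-1}y$, we have
\[
\|t\eta^v_y-\eta^{tv}_{ty}\|
=\|\kappa(t,v)\nu^{\bar v}_{y'}-\nu^{\bar v}_{\kappa(t,v)y'}\|\le\e.
\]
The formula $\mu_{z,y}=\sum_v\zeta_z(v)\eta^v_y$ defines a continuous
map from $X\times Y$ to $\prob(\G)$. By \eqref{eq:zeta}, for $t\in E$,
\[
\|t\mu_{z,y}-\mu_{tz,ty}\|
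\le\sum_v\zeta_z(v)\|t\eta^v_y-\eta^{tv}_{ty}\|
+\sum_v|\zeta_z(v)-\zeta_{tz}(tv)|\le5\e.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
We check the hypothesis of Proposition~\ref{prop} for $X=\dk$ and the
vertex set $V$. Fix $o\in V$ and $E$, and put $R=\max_{t\in E}d(o,to)$.
Given $n$, apply Lemma~\ref{lem:cover} with $m=nR$ and $F=E^no$. By
compactness, finitely many of the resulting open sets $U_i$ cover $\dk$.
Let $v_i$ be the corresponding vertices.

Let $w\in V$, and fix one geodesic $\alpha$ from $o$ to $w$. If
$s\in E^n$ and $s^{-1}w\in U_i$, then $s^{-1}\alpha$ is a geodesic from
$F$ to $U_i\cap V$. Hence $v_i\in N(s^{-1}\alpha)$, that is,
$sv_i\in N(\alpha)$. Also $d(o,sv_i)=d(s^{-1}o,v_i)\le2m+D+1$. So
\eqref{eq:count} gives
\[
|S(w)|\le1+2C^2(2nR+2D+1)\le cn,
\]
where $c=1+2C^2(2R+2D+1)$. For an arbitrary $z\in\dk$, the finitely many
open sets $sU_i$ with $s\in E^n$ that contain $z$ have a vertex $w$ in
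common, because $V$ is dense. Then $S(z)\subset S(w)$, so
$|S(z)|\le cn$ as well.
\end{proof}

\end{document}
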